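\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\HH}{{\mathcal H}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title{Calabi-Yau manifolds in $\p^n$ and their Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

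\begin{document}

\begin{abstract}
\noindent
The Hilbert function of a projectively normal Calabi-Yau threefold $X\subseteq\p^n$ is determined by $n$ and $\deg(X)$, and classical inequalities place $\deg(X)/n$ roughly between $3$ and $6$. We prove that as $n\to\infty$ the limits of $\deg(X)/n$ are exactly $6$ and the numbers $6(g-1)/(g+1)$, $g\ge 3$. For each $\epsilon>0$ the threefolds with $\deg(X)\le(6-\epsilon)n$, taken over all $n$, lie in finitely many deformation families. Both results come from a theorem valid in every dimension. The normalized Hilbert polynomial of a polarized manifold with trivial canonical bundle is determined, up to a negative power of the degree, by the fiber of a fibration. In particular these polynomials form a compact set, whose limit points all come from lower dimension. The main tool is a method for lifting leading terms from a fiber.
\end{abstract}
\maketitle

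\section{Introduction}
Calabi-Yau threefolds entered string theory with the work of Candelas-Horowitz-Strominger-Witten \cite{chsw}. Four decades later it is not known whether they form finitely many deformation families.

\begin{defn}
A smooth connected complex projective variety $X$ of dimension $m$ is $K$-trivial if $K_X\simeq\OO_X$. It is Calabi-Yau (CY) if also $H^i(\OO_X)=0$ for $0<i<m$. A polarization is an ample line bundle $L$, and its degree is $L^m$.
\end{defn}

One way to look for new families is through their equations. A nondegenerate projectively normal CY $X\subseteq\p^n$ has a Gorenstein coordinate ring, and as in \cite{ssy} we call it a GoCY. In codimension at most three the equations are governed by structure theorems \cite{BE}. Codimension four is studied by Coughlan-Golebiowski-Kapustka-Kapustka \cite{cgkk}. Schenck-Stillman-Yuan \cite{ssy} find the sixteen betti tables of Artinian Gorenstein rings of codimension and regularity four, show that eight of them lift to smooth threefolds, and use Artinian rings to search in higher codimension. Their work raises two questions in arbitrary codimension. Which Gorenstein Hilbert functions come from CY threefolds? Among these, where is there room for infinitely many families?

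The standard restrictions on a GoCY threefold are the linear inequalities $3n-7\le\deg(X)\le 6n+6$. Related bounds on Chern numbers appear in \cite{KW} and \cite{K}, and threefolds fibered by quartics in scrolls are treated in \cite{Mb}. Xu \cite{X} has announced a uniform bound for the Hodge numbers of CY threefolds, which we do not use.

We show that almost all of the range allowed by these inequalities is empty. As $n\to\infty$, the limits of $\deg(X)/n$ are exactly
\[
3,\ \ \frac{18}{5},\ \ 4,\ \ \frac{30}{7},\ \ \frac92,\ \ \ldots,\ \ \frac{6(g-1)}{g+1},\ \ \ldots\qquad\mbox{and}\qquad 6,
\]
and only finitely many deformation families occur with $\deg(X)\le(6-\epsilon)n$ (Theorems~\ref{finite3} and~\ref{slopes}). The integer $g$ is the genus of a pencil of K3 surfaces on $X$. These results follow from Theorem~\ref{main}, which describes the Hilbert polynomial of every polarized $K$-trivial manifold of large degree, in any dimension. If $X$ is fixed and its nef cone is generated by finitely many semiample classes, such a description is elementary. The content of the theorem is that it holds uniformly, with no assumption on nef cones or on finiteness of families. In \S4 we combine it with \cite{JJZ} to extend the finiteness statement, up to birational equivalence, to all dimensions.

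The proof builds on several known ideas. That small local positivity and large volume produce a fibration goes back to \cite{EKL}, \cite{HK} and \cite{N}, and is used for varieties of general type in \cite{CJ}; we work with the successive minima of Ambro-Ito \cite{AI}. We count sections with a Newton-Okounkov body \cite{LM} in the directions transverse to a fiber. The step special to $K_X\simeq\OO_X$ is an iteration, modelled on the proofs of invariance of plurigenera \cite{S}, \cite{P}. It shows that over almost every lattice point of the body, all sections on the fiber occur as leading terms.

\subsection{Preliminaries}
Our reference for multiplier ideals, volumes and vanishing theorems is \cite{L}. We write $|L|_\QQ$ for the set of effective $\QQ$-divisors $\QQ$-linearly equivalent to $L$. If $(X,L)$ is a polarized $K$-trivial $m$-fold then $h^0(tL)=\chi(tL)$ for $t\ge1$. Its {\em normalized Hilbert polynomial} is the monic polynomial
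\[
p_X(t)=\frac{m!}{L^m}\,\chi(X,tL).
\]
Thus $p_X=t^m$ for an abelian variety, and $p_X=t^2+\frac{2}{g-1}$ for a K3 surface of degree $2g-2$. For a threefold,
\begin{equation}\label{p3}
p_X(t)=t^3+\frac{c_2(X)\cdot L}{2L^3}\,t.
\end{equation}
Let $\|p\|$ be the largest absolute value of a coefficient of $p$. The letter $C$ denotes positive constants depending only on $m$, and the same applies to the constants in $O(\cdot)$.

\begin{lem}\label{range}
A GoCY threefold $X\subseteq\p^n$ with hyperplane class $L$ satisfies
\[
c_2(X)\cdot L=12(n+1)-2\deg(X)\qquad\mbox{and}\qquad 3n-7\le\deg(X)\le 6n+6.
\]
\end{lem}
\begin{proof}
The equality is Riemann-Roch. The lower bound is Castelnuovo's inequality for a hyperplane section, which is a canonical surface with $p_g=n$. The upper bound is Miyaoka's inequality $c_2(X)\cdot L\ge0$ \cite{Mi}.
\end{proof}

The Artinian reduction has $H$-vector $(1,n-3,h_2,n-3,1)$, where $\deg(X)=2n-4+h_2$. For Artinian Gorenstein rings every value $n-3\le h_2\le\binom{n-2}{2}$ occurs: take the inverse system of a sum of $h_2$ general fourth powers.

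\begin{exm}\label{scrolls}
For $g\ge3$ let $V\subseteq\p^g$ be a smooth threefold of minimal degree $g-2$. We take $\p^3$ if $g=3$, a quadric if $g=4$, and otherwise a scroll $\p(\oplus\OO(a_i))$ whose $a_i$ differ by at most one. Then $-K_V$ is base point free, so a general anticanonical divisor $X\subseteq\p^1\times V$ is a CY threefold. It is fibered by K3 surfaces of degree $2g-2$. For $k\ge1$ the bundle $\OO(k,1)$ is normally generated on $\p^1\times V$, and by Kodaira vanishing it embeds $X$ as a GoCY with
\[
n+1=(k+1)(g+1),\qquad \deg(X)=6k(g-1)+2(g-2).
\]
So $\deg(X)/n\to6(g-1)/(g+1)$ as $k\to\infty$. For $g=3$ and $k=1$ this is the threefold of degree $14$ in $\p^7$ from \cite{cgkk}. The Veronese embeddings of a quintic threefold have $\deg(X)/n\to6$.
\end{exm}

By Angehrn-Siu \cite{AS} there is an integer $t_0=t_0(m)\ge2$ such that $t_0L$ is base point free on every polarized $K$-trivial manifold of dimension at most $m$.

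\begin{lem}\label{uniform}
Let $(F,L)$ be a polarized $K$-trivial manifold of dimension $f\le m$ and degree $e$. Put $\lambda=t_0^me$.
\begin{enumerate}
\item[(a)] The pair $(F,D/\lambda)$ is klt for every $D\in|L|_\QQ$.
\item[(b)] $\|p_F\|\le C$.
\item[(c)] If $e$ is bounded, then $(F,L)$ lies in a bounded family.
\end{enumerate}
\end{lem}
\begin{proof}
Cutting $D$ with $f-1$ general members of $|t_0L|$ through a point shows that its multiplicity there is at most $t_0^{f-1}e<\lambda$. This gives (a). The standard bound $0\le h^0(jt_0L)\le(jt_0)^fe+f$ for $1\le j\le f+1$ gives (b). It also leaves finitely many Hilbert polynomials for each $e$, so (c) follows from Matsusaka's theorem.
\end{proof}

\section{Hilbert polynomials and fibrations}
By a {\em fibration} of a $K$-trivial manifold $X$ we mean a dominant rational map $\varphi:X\dashrightarrow Z$ with $\dim Z\ge1$, which restricts to a proper morphism with connected fibers between dense open subsets. A general fiber $F$ is then $K$-trivial, and is polarized by the restriction of $L$. We allow $F$ to be a point, in which case $p_F=1$.

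\begin{thm}\label{main}
Every polarized $K$-trivial manifold $(X,L)$ of dimension $m\ge1$ has a fibration, with general fiber $F$ and base of dimension $b\ge1$, such that
\[
\|p_X(t)-t^b\,p_F(t)\|\ \le\ C\cdot(L^m)^{-2/(3^m-1)}.
\]
The constant $C$ depends only on $m$.
\end{thm}

The proof takes up the rest of the section. We first record a consequence.

\begin{cor}\label{compact}
Let $\HH_m$ be the set of normalized Hilbert polynomials of polarized $K$-trivial $m$-folds. Then $\HH_m$ is compact, and its limit points lie in $t\cdot\HH_{m-1}$.
\end{cor}
\begin{proof}
Products with an elliptic curve show that $t\HH_{m-1}\subseteq\HH_m$. Hence $t^bp_F\in t\HH_{m-1}$ in Theorem~\ref{main}, and by induction this set is compact. Along a sequence of distinct elements of $\HH_m$ the degree tends to infinity, so the distance to $t\HH_{m-1}$ tends to zero.
\end{proof}

\subsection{Successive minima}
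Fix a countable algebraically closed field $k_0\subseteq\CC$ over which $(X,L)$ is defined. Call $x\in X$ {\em very general} if it lies on no proper closed subset defined over $k_0$. Any two such points are conjugate under $\mathrm{Aut}(\CC/k_0)$.

For very general $x$ and $\sigma\ge0$, let $B_x(\sigma)$ be the common zero locus of all $s\in H^0(kL)$, $k\ge1$, with $\ord_x(s)>k\sigma$. It is already cut out by such sections for a single $k$. Ambro-Ito \cite{AI} define numbers $\mu_1\ge\cdots\ge\mu_m\ge\mu_{m+1}=0$, independent of $x$, and prove that
\begin{equation}\label{AI}
\codim_xB_x(\sigma)=i\ \Longleftrightarrow\ \mu_{i+1}\le\sigma<\mu_i\quad(1\le i\le m),\qquad\qquad L^m\le m!\,\mu_1\cdots\mu_m.
\end{equation}
The sections of $t_0L$ vanishing at $x$ have finite base locus, so $\mu_m\ge1/t_0$. We will need the differentiation lemma of \cite{EKL} and \cite{N}, and we recall its proof.

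\begin{lem}\label{diff}
Let $W$ be a component of $B_x(\tau)$ through $x$. Then every nonzero $s\in H^0(kL)$ vanishes along $W$ to order at least $\ord_x(s)-k\tau$.
\end{lem}
\begin{proof}
Spread out $(x,W)$ over $k_0$. This gives an \'etale map $T\to X$, $u\mapsto x_u$, and an irreducible $\mathcal W\subseteq T\times X$ containing its graph. For very general $u$ we have $\mathcal W_u\subseteq B_{x_u}(\tau)$, and $(x,W)$ is one such member. Let $j=\ord_x(s)$. After shrinking $T$, the sections of $kL$ of order at least $j$ at $x_u$ form a vector bundle, so $s$ extends to a family $s_u$ of such sections.

A derivative of $s_u$ in $u$ of order less than $j-k\tau$ has order greater than $k\tau$ at $x_u$, so it vanishes on $\mathcal W$. Since $\mathcal W$ dominates $X$, the $u$-directions span its normal space at a general point. Therefore the family vanishes to order at least $j-k\tau$ along $\mathcal W$, and so does $s$ along $W$.
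\end{proof}

\begin{prop}\label{gap}
Suppose $1\le b\le m$ and $\mu_b>2\mu_{b+1}$. There is a dominant rational map $\varphi:X\dashrightarrow Z$ over $k_0$, with $\dim Z=b$, such that the closure $F$ of the fiber through a very general point $x$ is irreducible and has the following properties.
\begin{enumerate}
\item[(a)] Its degree $e=L^{m-b}\cdot F$ is at most $2^m\,m!\,\mu_{b+1}\cdots\mu_m$.
\item[(b)] For rational $0<r\le\mu_b/2$, the graded system of sections of $kL$ vanishing to order at least $kr$ along $F$ has volume at most $L^m-r^be$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\tau=\mu_{b+1}$, and let $F$ be a component of $B_x(\tau)$ through $x$ of codimension $b$. By \eqref{AI} it is a component of $B_x(\sigma)$ whenever $\tau\le\sigma<\mu_b$. Take $2\tau<\sigma<\mu_b$, and choose $y\in F$ which is very general in $X$ and lies on no other component of $B_x(\sigma)$. By Lemma~\ref{diff}, $\ord_x(s)>k\sigma$ implies $\ord_y(s)>k\tau$. Hence $B_y(\tau)\subseteq B_x(\sigma)$, and $F$ is the only component of $B_y(\tau)$ of codimension $b$ through $y$.

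By conjugation, every very general point $y$ has a unique such component $F_y$. The Hilbert point of $F_x=F$ is then defined over $k_0(x)$, so $y\mapsto[F_y]$ is given by a rational map $\varphi$ over $k_0$. We have seen that $F_y=F$ for a dense set of $y\in F$. Conversely $F_y=F$ implies $y\in F$. So $F$ is the closure of the fiber through $x$.

For (a), choose $\tau<\sigma_i<\mu_i$ for $1\le i\le b$. Let $D_i\in|k_iL|$ be a general member of a system defining $B_x(\sigma_i)$. Starting with the cycle $X$, intersect successively with $D_1,\ldots,D_b$, each time keeping only the components which contain $F$. By \eqref{AI} these intersections are proper. By Lemma~\ref{diff} and \cite[Corollary 12.4]{Fu}, the last cycle contains $F$ with coefficient at least $\prod k_i(\sigma_i-\tau)$. Discarding components lowers the degree, so letting $\sigma_i\to\mu_i$ gives
\[
e\prod_{i\le b}(\mu_i-\tau)\le L^m.
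\]
Since $\mu_i-\tau>\mu_i/2$ for $i\le b$, part (a) follows from \eqref{AI}.

For (b), let $\mathfrak d\subseteq|kL|$ be the system in question, with $k$ sufficiently divisible. Its base locus lies between $F$ and $B_x(r+\tau)$, so it has $F$ as a component. Intersect $X$ successively with $m$ general members of $\mathfrak d$, now discarding the components inside the base locus. No component containing $F$ is discarded before step $b$. At step $b$ we discard $F$ with coefficient at least $(kr)^b$. So the moving self-intersection of $\mathfrak d$ is at most $k^m(L^m-r^be)$. These numbers compute the volume \cite[Theorem 11.4.11]{L}.
\end{proof}

\subsection{Leading terms along a fiber}
From here through Proposition~\ref{count} we keep the hypothesis and notation of Proposition~\ref{gap}. Take $Z$ smooth and projective. Let $\Gamma$ be the normalized graph of $\varphi$, and let $\widetilde X\to\Gamma$ be a resolution which is an isomorphism over the smooth locus, all defined over $k_0$. The fiber $G\subseteq\widetilde X$ over $z=\varphi(x)$ is smooth, is birational to $F$, and has trivial normal bundle.

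Let $u_1,\ldots,u_b$ be regular parameters at $z$, and let $Y$ be the blow-up of $\widetilde X$ along $G$. Its exceptional divisor is $\p^{b-1}\times G$. The functions
\[
w_1=u_1,\qquad w_i=u_i/u_1\quad(2\le i\le b)
\]
cut out a copy of $G$ transversally. Given a nonzero $s\in H^0(X,tL)$, pull it back to $Y$. Divide by the largest possible power $w_1^{a_1}$, restrict to $w_1=0$, and continue with $w_2,\ldots,w_b$. This produces an exponent and a leading term
\[
\nu(s)=(a_1,\ldots,a_b)\in\ZZ^b_{\ge0},\qquad 0\ne\init(s)\in H^0(G,tL).
\]
Here $a_1$ is the order of $s$ along $F$. After the first step we have a polynomial of degree at most $a_1$ in $w_2,\ldots,w_b$, so $a_2+\cdots+a_b\le a_1$.

Let $V_{t,a}\subseteq H^0(G,tL)$ consist of $0$ and the leading terms of the sections with $\nu(s)=a$. These spaces are the graded pieces of the lexicographic filtration, so
\begin{equation}\label{sum}
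h^0(X,tL)=\sum_a\dim V_{t,a}.
\end{equation}

The same procedure defines a valuation $\nu$ of $\CC(X)$, with value group $\ZZ^b$ and residue field $\CC(G)$. Using local equations we extend $\nu$ linearly to $\QQ$-divisors on smooth models of $X$. If $D=q\dv(s)$ with $q\in\QQ_{>0}$, put $D_G=q\dv(\init(s))$. Define
\[
\Delta=\mbox{the closure of }\{\nu(D)\mid D\in|L|_\QQ\}\subseteq\RR^b.
\]
This set is convex and contains $0$. It is compact because $a_1\le\mu_1$ on it. All cubes below have sides parallel to the axes.

\begin{lem}\label{fat}
$\Delta$ contains a cube of side $\rho\ge\mu_b/C$.
\end{lem}
\begin{proof}
Choose a rational $r$ between $\mu_b/3$ and $\mu_b/2$, and let $\Delta_r=\Delta\cap\{a_1\le r\}$. Vanishing to order $kr$ along $F$ imposes at most $\#(k\Delta_r\cap\ZZ^b)\cdot h^0(G,kL)$ conditions on $H^0(kL)$. Letting $k\to\infty$, Proposition~\ref{gap}(b) gives
\[
r^be\le\frac{m!}{(m-b)!}\vol(\Delta_r)\,e.
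\]
So $\frac1r\Delta_r$ is a convex subset of $[0,1]^b$ of volume at least $1/m!$. The inradius of such a set is bounded below in terms of $m$.
\end{proof}

Call an effective $\QQ$-divisor on $X$ {\em spanning} if the values of $\nu$ on its components span $\QQ^b$. We will use the following observation several times.
\begin{itemize}
\item[$(*)$] Let $\mathcal S\subseteq|L|_\QQ$ be closed under rational convex combinations. Then every rational interior point of the closure of $\nu(\mathcal S)$ equals $\nu(D)$ for a spanning $D\in\mathcal S$.
\end{itemize}
Indeed, such a point is interior to the convex hull of finitely many points of $\nu(\mathcal S)$. So it is a convex combination of them in which every weight is positive and rational.

\subsection{Lifting leading terms}
Fix a rational $(m-b)$-form $\theta$ on $Y$ which is regular at the generic point of $G$ and has $\theta|_G\ne0$. Put
\[
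\gamma=\frac{dw_1}{w_1}\wedge\cdots\wedge\frac{dw_b}{w_b}\wedge\theta.
\]
For a rational section $h$ of $tL$, set $\nu(h\gamma)=\nu(h)$ and $\init(h\gamma)=\init(h)\,\theta|_G$. Let $\Omega$ generate $K_X$. Since $du_1\wedge\cdots\wedge du_b=w_1^{b-1}dw_1\wedge\cdots\wedge dw_b$, we have
\[
\nu(\Omega)=\delta:=(b,1,\ldots,1).
\]
By adjunction, $\Omega_G:=\init(\Omega)$ is a regular form on $G$ with divisor $K_{\widetilde X/X}|_G$.

\begin{lem}\label{lift}
Let $B\sim_\QQ cL$ be an effective spanning $\QQ$-divisor with $\alpha=\nu(B)\in\ZZ^b$, and let $t>c$ be an integer. For every nonzero $\omega\in H^0\big(G,(K_G+tL)\otimes\JJ(B_G)\big)$ there is $s\in H^0(X,tL)$ with
\[
\nu(s)=\alpha-\delta\qquad\mbox{and}\qquad\init(s)\,\Omega_G=\omega.
\]
\end{lem}
\begin{proof}
Choose a smooth projective model $\pi:Y'\to X$ dominating $Y$, on which the exceptional locus and the supports of $\pi^*B$ and of the $\dv(w_i)$ form a simple normal crossing divisor $\Sigma$. Let $G'$ be the center of $\nu$ on $Y'$. It dominates $G$, and $\CC(G')$ lies in the residue field $\CC(G)$. Hence $G'\to G$ is birational.

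The vectors $\nu(w_i)$ are the standard basis of $\ZZ^b$. So at least $b$, hence exactly $b$, components $E_1,\ldots,E_b$ of $\Sigma$ contain $G'$. Thus $G'$ is a stratum of $\Sigma$, and the $\nu(E_j)$ form a basis of $\ZZ^b$. This has three consequences.
\begin{enumerate}
\item A $\QQ$-divisor supported on $\Sigma$ with $\nu=0$ contains no $E_j$.
\item Every $E_j$ occurs in $\pi^*B$, because $B$ is spanning.
\item Near the generic point of $G'$, the $w_i$ are units times monomials in equations of the $E_j$, with exponent matrix in $GL_b(\ZZ)$. So $\gamma$ generates $K_{Y'}+\sum E_j$ there, with residue $\pm\theta|_{G'}$.
\end{enumerate}

Put $B_0=\pi^*B-\dv(w^\alpha)$. By (1) it contains no $E_j$, and by construction $B_0|_{G'}$ is the pullback of $B_G$. So $\omega$ is a section of $K_{G'}+tL-\lfloor B_0\rfloor|_{G'}$.

We next perturb $B_0$ to gain ampleness. Let $N$ be an effective $\pi$-exceptional divisor with $-N$ relatively ample. Since $B$ is spanning, there is a $\QQ$-divisor $B'$ supported on $B$ with $\nu(N+\pi^*B')=0$. For small rational $\epsilon>0$ put $B_\epsilon=B_0+\epsilon(N+\pi^*B')$. Then $B_\epsilon$ contains no $E_j$, we have $\lfloor B_\epsilon\rfloor\le\lfloor B_0\rfloor$, and
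\[
A=t\pi^*L-B_\epsilon\sim_\QQ\pi^*\big((t-c)L-\epsilon B'\big)-\epsilon N
\]
is ample. Consider the line bundle
\[
M=K_{Y'}+\sum E_j+t\pi^*L-\lfloor B_\epsilon\rfloor\ \sim_\QQ\ K_{Y'}+\sum E_j+\{B_\epsilon\}+A.
\]
Let $S_0=Y'$, and let $S_i$ be the component of $E_1\cap\cdots\cap E_i$ containing $G'$. Then $M|_{S_i}-S_{i+1}$ is the sum of $K_{S_i}$, a simple normal crossing divisor with coefficients in $[0,1]$, and an ample class. Its $H^1$ vanishes by Kawamata-Viehweg. Hence $H^0(Y',M)\to H^0(G',M)$ is surjective, and $\omega$ is the residue of a section $\xi$ of $M$. We view $\xi$ as a rational $m$-form with values in $tL$. By (3), $\nu(\xi)=0$ and $\init(\xi)=\pm\omega$.

It remains to see that $w^\alpha\xi$ is regular on $X$. Its divisor on $Y'$ is at least
\[
\lfloor\pi^*(B+\epsilon B')+\epsilon N\rfloor-\sum E_j.
\]
The divisor $B+\epsilon B'$ is effective. The coefficient of $E_j$ inside the floor equals its coefficient in $\pi^*B$, which is positive by (2), and is an integer because $B_0$ contains no $E_j$. So $w^\alpha\xi=\pm s\,\Omega$ for a section $s\in H^0(X,tL)$ with the required exponent and leading term.
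\end{proof}

\begin{prop}\label{holo}
If $\rho>e+1$, then $\varphi$ is a fibration. In particular $G=F$, and $\Omega_F$ trivializes $K_F$.
\end{prop}
\begin{proof}
As $X$ is smooth, the exceptional locus of $\Gamma\to X$ has pure codimension one. It suffices to show that none of its components dominates $Z$. Suppose one does. Its strict transform on $\widetilde X$ occurs in $K_{\widetilde X/X}$, so $\Omega_G$ vanishes on a component $P$ of its intersection with $G$. The fibers of $\Gamma\to Z$ are finite over $X$, so $G\to F$ does not contract $P$.

The interior of $\Delta$ contains a point of $(e+1)\ZZ^b$. By $(*)$ this point is $\nu(D)$ for a spanning $D\in|L|_\QQ$. Intersecting with $L^{m-b-1}$ shows that $P$ has coefficient at most $e$ in $D_G$. So for $B=D/(e+1)$, the ideal $\JJ(B_G)$ is trivial at the generic point of $P$. Since $L$ is ample on the normalization of $F$, for $t\gg0$ some section of $(K_G+tL)\otimes\JJ(B_G)$ does not vanish on $P$. By Lemma~\ref{lift} this section is a multiple of $\Omega_G$, a contradiction.
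\end{proof}

When Proposition~\ref{holo} applies, Lemma~\ref{lift} takes the form
\begin{equation}\label{lift2}
H^0\big(F,tL\otimes\JJ(B_F)\big)\subseteq V_{t,\,\nu(B)-\delta}.
\end{equation}
No canonical class appears here. So \eqref{lift2} can be applied again and again without increasing $t$, and the next proof does this.

\subsection{Removing base loci}
Let $\Delta'\subseteq\Delta$ be the closure of the set of $\nu(D)$, where $D\in|L|_\QQ$ is such that $(G,(m+1)D_G)$ is klt. This set of divisors is closed under rational convex combinations.

\begin{prop}\label{iterate}
There is a constant $C$ such that if $\mu_b\ge Ce^2$, then $\varphi$ is a fibration and $\Delta'$ contains a translate of $(1-Ce^2/\mu_b)\Delta$.
\end{prop}
\begin{proof}
For large $C$, Lemma~\ref{fat} and Proposition~\ref{holo} show that $\varphi$ is a fibration. If $F$ is a point then $\Delta'=\Delta$, so assume $f=\dim F>0$. Let $\lambda=t_0^me$ and $\ell=\lceil\rho/\lambda\rceil-2$. We may assume $\ell\ge3$ and $\ell\ge\rho/(2\lambda)$.

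\smallskip
\noindent{\em Step 1: a cube of free systems.} There is a cube $Q$ of side $\ell$ with integral vertices such that $\lambda(Q+\delta)\subseteq\inter\Delta$. For a vertex $v$, use $(*)$ to write $\lambda(v+\delta)=\nu(D)$, and apply \eqref{lift2} to $B=D/\lambda$. By Lemma~\ref{uniform}(a),
\[
V_{t_0,v}=H^0(F,t_0L),
\]
and this system is base point free. In particular $Q\subseteq t_0\Delta$.

\smallskip
\noindent{\em Step 2: a decreasing chain of divisors.} Fix any $D\in|L|_\QQ$, and a log resolution $\psi:F'\to F$ of $D_F$. Write
\[
D'=\psi^*D_F=\sum d_jP_j,\qquad K_{F'/F}=\sum(A_j-1)P_j.
\]
By Lemma~\ref{uniform}(a) we have $d_j<\lambda A_j$. Let $H'$ be very ample on $F'$. Choose an integer $t_1$ and an effective $\psi$-exceptional divisor $N$ such that $t_1L-N-K_{F'}-fH'$ is ample, and such that $H^0(X,t_1L)\to H^0(F,t_1L)$ is surjective. Take $k$ large, with $kD$ the divisor of a section $s_0$ of $kL$. Put
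\[
t=k+t_1,\qquad \Phi_i=\lfloor(k-i/\lambda)D'\rfloor+N\qquad(0\le i\le\lambda k).
\]
Then
\[
tL-\Phi_i\sim_\QQ(t_1L-N)+(i/\lambda)L+\{(k-i/\lambda)D'\}.
\]
So $tL-\Phi_i$ is base point free, by Kawamata-Viehweg vanishing and Castelnuovo-Mumford regularity.

\smallskip
\noindent{\em Step 3: the iteration.} Put $\kappa=3t_0/(\ell t)$, which is less than $1$ for large $k$. We construct $a_i\in\ZZ^b$ and $q_i\in Q$ with
\begin{equation}\label{chain}
H^0(F',tL-\Phi_i)\subseteq V_{t,a_i},\qquad a_0=k\nu(D),\qquad a_{i+1}=(1-\kappa)a_i+\tfrac2\ell\,q_i-\delta.
\end{equation}
For $i=0$, the inclusion is obtained by multiplying $s_0$ by sections of $t_1L$.

Suppose $a_i$ is given. Since $\frac2\ell Q$ has side $2$, some rational $q_i\in\inter Q$ makes $a_{i+1}$ integral. Write $q_i=\sum c_vv$ as a convex combination of all the vertices of $Q$, with positive rational weights. Choose $H\in|tL|$ with $\nu(H)=a_i$, whose leading term is general in $H^0(F',tL-\Phi_i)$. For each vertex choose $H_v\in|t_0L|$ with $\nu(H_v)=v$ and general leading term. Set
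\[
B=(1-\kappa)H+\tfrac2\ell\sum c_vH_v\ \sim_\QQ\ (t-t_0/\ell)L.
\]
This divisor is spanning, and $\nu(B)=a_{i+1}+\delta$. By Bertini's theorem $\psi$ is a log resolution of $B_F$, and $\lfloor\psi^*B_F\rfloor=\lfloor(1-\kappa)\Phi_i\rfloor$.

Passing from $\Phi_i$ to $\lfloor(1-\kappa)\Phi_i\rfloor$ lowers every positive coefficient by at least one. Passing from $\Phi_i$ to $\Phi_{i+1}$ lowers the coefficient of $P_j$ by at most $\lceil d_j/\lambda\rceil\le A_j$, and leaves it nonnegative. Therefore
\[
\lfloor\psi^*B_F\rfloor-K_{F'/F}\le\Phi_{i+1}.
\]
So $H^0(F',tL-\Phi_{i+1})\subseteq H^0(F,tL\otimes\JJ(B_F))$, and \eqref{lift2} completes the induction.

\smallskip
\noindent{\em Step 4: the total displacement.} Let $|\cdot|$ be the norm on $\RR^b$ with unit ball $\Delta-\Delta$. Since $0\in\Delta$ we have $|a_i|\le t$ and $|q_i|\le t_0$, and Lemma~\ref{fat} gives $|\delta|\le b/\rho$. By \eqref{chain}, $|a_{i+1}-a_i|\le5t_0/\ell+b/\rho$. Hence for large $k$
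\[
\Big|\frac{a_{\lambda k}}{t}-\nu(D)\Big|\le\eta:=\lambda\Big(\frac{6t_0}{\ell}+\frac b\rho\Big)=O(e^2/\mu_b).
\]
At the last stage $\Phi_{\lambda k}=N$, which does not depend on $k$. So there is $H\in|tL|$ with $\nu(H)=a_{\lambda k}$, such that $\psi^*H_F$ is $N$ plus a general member of a free system. For large $k$ the pair $(F,\frac{m+1}{t}H_F)$ is klt, so $a_{\lambda k}/t\in\Delta'$.

As $D$ was arbitrary, $\Delta\subseteq\Delta'+\eta(\Delta-\Delta)$. Translate both bodies so that the centroid of $\Delta$ is the origin. Then $-\Delta\subseteq b\Delta$, so $\Delta\subseteq\Delta'+(b+1)\eta\Delta$. Comparing support functions gives $(1-(b+1)\eta)\Delta\subseteq\Delta'$.
\end{proof}

\begin{prop}\label{count}
There is a constant $C$ such that if $\mu_b\ge Ce^2$, then $\varphi$ is a fibration and
\[
\|p_X-t^bp_F\|\le Ce^2/\mu_b.
\]
\end{prop}
\begin{proof}
Let $1\le t\le m+1$, and let $a\in\ZZ^b$ satisfy $a+\delta\in\inter(t\Delta')$. For rational $c<t$ close to $t$, $(*)$ gives a spanning $D\in|L|_\QQ$ with $c\nu(D)=a+\delta$ and $(F,cD_F)$ klt. By \eqref{lift2}, $V_{t,a}=H^0(F,tL)$. So \eqref{sum} yields
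\[
\#\big(\inter(t\Delta')\cap\ZZ^b\big)\cdot h^0(F,tL)\ \le\ h^0(X,tL)\ \le\ \#\big(t\Delta\cap\ZZ^b\big)\cdot h^0(F,tL).
\]
Suppose a convex body $K$ contains a cube of side $r>1$. Placing a unit cube around each lattice point shows that
\[
(1-1/r)^b\vol(K)\le\#(\inter K\cap\ZZ^b)\le\#(K\cap\ZZ^b)\le(1+1/r)^b\vol(K).
\]
With Lemma~\ref{fat} and Proposition~\ref{iterate}, this gives
\[
\chi(X,tL)=\big(1+O(e^2/\mu_b)\big)\vol(\Delta)\,t^b\,\chi(F,tL)\qquad(1\le t\le m+1).
\]
By Lemma~\ref{uniform}(b), there is therefore a number $\beta$ with $\beta p_X(t)-t^bp_F(t)=O(e^2/\mu_b)$ at these $m+1$ values of $t$. The same bound then holds for the coefficients. The leading coefficient shows $\beta=1+O(e^2/\mu_b)$, and the result follows because $\|p_X\|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R=(L^m/m!)^{2/(3^m-1)}$ and $M_b=\mu_{b+1}\cdots\mu_m$, with $M_m=1$. If $R$ is bounded, the identity map satisfies the theorem by Lemma~\ref{uniform}(b). So assume $R$ is large.

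Suppose that $\mu_b<RM_b^2$ for all $1\le b\le m$. Then $M_{b-1}<RM_b^3$, so
\[
M_0<R^{1+3+\cdots+3^{m-1}}=L^m/m!,
\]
contrary to \eqref{AI}. Hence $\mu_b\ge RM_b^2$ for some $b$. As $\mu_m\ge1/t_0$, we have $M_b^2\ge t_0^{-2m}\mu_{b+1}$, so $\mu_b>2\mu_{b+1}$. Proposition~\ref{gap} gives $e\le CM_b$, so $e^2/\mu_b=O(1/R)$. Now apply Proposition~\ref{count}.
\end{proof}

\section{Threefolds of large codimension}
For a threefold, the fiber in Theorem~\ref{main} is a point, an elliptic curve, an abelian surface or a K3 surface. Only the last of these has $t^bp_F\ne t^3$. In that case we can remove almost all of the degree by subtracting fibers.

\begin{thm}\label{finite3}
For each $\epsilon>0$ there is a number $N$ with the following property. Let $(X,L)$ be a polarized CY threefold with $c_2(X)\cdot L\ge\epsilon L^3$. Then either $L^3\le N$, or there is a morphism $X\to\p^1$ whose general fiber $F$ is a K3 surface of degree $2g-2\le N$, and
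\[
L=L_0+kF,\qquad\mbox{with $k\ge1$, $L_0$ ample and $L_0^3\le N$.}
\]
In particular, such $X$ lie in finitely many deformation families.
\end{thm}

\noindent We need one more lemma.

\begin{lem}\label{untwist}
Let $(X,L)$ be a polarized $K$-trivial $m$-fold. Let $X\to\p^1$ be a surjective morphism with connected fibers, whose general fiber $F$ has degree $e$. Then for some integer $k\ge0$, the bundle $L_0=L-kF$ is ample and $L_0^m\le Ce^2$.
\end{lem}
\begin{proof}
Let $\lambda=t_0^me$, and let $\sigma_0$ be the supremum of the $\sigma$ for which $L-\sigma F$ is big. Take a rational $\sigma<\sigma_0$ and an effective $B\sim_\QQ L-\sigma F$. By Lemma~\ref{uniform}(a) and inversion of adjunction, $(X,B/\lambda)$ is klt outside finitely many fibers.

We use the cone theorem for arbitrary pairs \cite[Theorem 1.1]{F}. As $K_X=0$, it says that $\overline{NE}(X)$ is generated by three kinds of classes: those nonnegative on $B$, those coming from the non-lc locus, and those of curves $\Lambda$ with $-2m\lambda\le B\cdot\Lambda<0$. On the fibers, $B$ agrees numerically with $L$. So $B$ is nonnegative on the second kind, and $F\cdot\Lambda\ge1$ for the third. Thus $B+2m\lambda F$ is nef. Letting $\sigma\to\sigma_0$, we see that $L-(\sigma_0-2m\lambda)F$ is nef.

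Put $k=\max(0,\lfloor\sigma_0\rfloor-2m\lambda-1)$. Then $L_0$ is ample, and $L_0-(2m\lambda+2)F$ is not big. Siu's inequality \cite[Theorem 2.2.15]{L} gives $L_0^m\le m(2m\lambda+2)e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite3}]
By \eqref{p3}, the coefficient of $t$ in $p_X$ is at least $\epsilon/2$. If $L^3$ is large in terms of $\epsilon$, the fibration of Theorem~\ref{main} has the coefficient of $t$ in $t^bp_F$ at least $\epsilon/4$. So $b=1$, and $F$ is a K3 surface with $2/(g-1)\ge\epsilon/4$.

An indeterminacy point of a map to a curve lies in the closure of every fiber, so this fibration is a morphism. Its base is $\p^1$ because $H^1(\OO_X)=0$. Now apply Lemma~\ref{untwist}, noting that $L^3$ is bounded if $k=0$. The last statement follows from Lemma~\ref{uniform}(c).
\end{proof}

We return to Gorenstein rings. Write $b_{ij}$ for the graded betti numbers of the coordinate ring of $X$.

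\begin{thm}\label{slopes}
Consider all GoCY threefolds $X\subseteq\p^n$, with $n$ arbitrary.
\begin{enumerate}
\item[(a)] Fix $\epsilon>0$. Those with $\deg(X)\le(6-\epsilon)n$ lie in finitely many deformation families. For large $n$, each of them is fibered by K3 surfaces of degree $2g-2$, where $g\ge3$ and
\[
g\qquad\mbox{and}\qquad(g+1)\deg(X)-6(g-1)n
\]
take finitely many values. Moreover $b_{i,i+1}\ne0$ for $1\le i\le n-g-1$.
\item[(b)] The limits of $\deg(X)/n$ along sequences with $n\to\infty$ are exactly $6$ and the numbers $6(g-1)/(g+1)$, $g\ge3$.
\item[(c)] The number of Hilbert functions of GoCY threefolds in $\p^n$ is $o(n)$.
\end{enumerate}
\end{thm}
\begin{proof}
In (a), Lemma~\ref{range} gives $c_2(X)\cdot L\ge2\epsilon n\ge\frac\epsilon3L^3$, so Theorem~\ref{finite3} applies. We have $g\ge3$ because $L$ is very ample on $F$. From $L=L_0+kF$ and $\chi(F,L)=g+1$ we get
\[
\deg(X)=L_0^3+6k(g-1),\qquad n+1=\chi(L_0)+k(g+1).
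\]
Eliminating $k$ gives the numerical statement.

The bundle $L-F$ is ample, so $h^0(L-F)=n-g$. Multiplication $H^0(F)\otimes H^0(L-F)\to H^0(L)$ then gives a 1-generic $2\times(n-g)$ matrix of linear forms whose minors vanish on $X$. The linear strand of its Eagon-Northcott complex injects into that of $X$; see \cite{E}. This proves (a).

By (a) and Lemma~\ref{range}, every limit is on the list in (b), and Example~\ref{scrolls} realizes the whole list. For (c), fix $\epsilon$. At most $\epsilon n+7$ possible degrees exceed $(6-\epsilon)n$, and by (a) the number of other degrees is bounded independently of $n$.
\end{proof}

\section{Finiteness in higher dimension}
When the base has dimension at least two, Lemma~\ref{untwist} is no longer available. In its place we use the following case of the boundedness results for fibered Calabi-Yau varieties in the preprint of Jiang-Jiao-Zhu \cite{JJZ}; see also Jiao \cite{J}. Nothing in the earlier sections depends on it.

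\smallskip
{\em Fix $m$ and $v$. Consider terminal projective $m$-folds $X'$ with $K_{X'}\sim0$, which have a contraction onto a rationally connected variety and an effective integral divisor that is ample of degree at most $v$ on the general fiber. Such $X'$ are bounded up to isomorphism in codimension one.}

\begin{cor}
Fix $m$ and $\epsilon>0$. The simply connected CY $m$-folds having a polarization with $\|p_X-t^m\|\ge\epsilon$ are bounded up to isomorphism in codimension one. The same holds for those having a polarization with $c_2(X)\cdot L^{m-2}\ge\epsilon L^m$.
\end{cor}
\begin{proof}
The second statement follows from the first by Riemann-Roch. We claim that for some $v=v(m,\epsilon)$, either $L^m\le v$, or $X$ has a fibration with $0<b<m$ and $e\le v$. If not, take counterexamples with $v\to\infty$, and pass to a subsequence on which each $\mu_i$ is bounded or tends to infinity. Let $b$ be the number of unbounded $\mu_i$. By \eqref{AI}, $b\ge1$. Propositions~\ref{gap} and~\ref{count} give fibrations with $e$ bounded and $p_X-t^bp_F\to0$. This forces $b<m$, a contradiction.

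Lemma~\ref{uniform}(c) handles the first case. In the second, let $A$ be the closure of the preimage of a general very ample divisor on $Z$. It is movable and trivial on $F$, so its Iitaka dimension and its numerical dimension both equal $b$. A klt pair whose log canonical class has this property has a good minimal model \cite[Theorem 4.3]{GL}. Apply this to $X$ with a small multiple of $A$ as boundary. We obtain a terminal variety $X'$, isomorphic to $X$ in codimension one and near $F$, on which $\varphi$ becomes a contraction.

By Kollár-Larsen \cite{KL}, a simply connected CY $m$-fold has no dominant rational map to a non-uniruled variety of dimension strictly between $0$ and $m$. So the base is rationally connected. The quoted result now applies to $X'$ and the transform of a member of $|t_0L|$.
\end{proof}

\noindent{\bf Remarks and Open Questions}:
\begin{enumerate}
\item Finiteness of CY threefolds remains open. Theorem~\ref{slopes} shows that in any sequence of GoCY threefolds of distinct deformation types, $\deg(X)/n\to6$.
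\item If $X$ has Picard number one then every fibration has $b=m$, since the preimage of a general divisor misses $F$. For such threefolds Theorem~\ref{main} gives $c_2(X)\cdot L\le C(L^3)^{12/13}$. We have not tried to optimize the exponent. Multiples of a fixed polarization show that it cannot be less than $1/3$.
\item Suppose $h^0(L)>0$ for all polarized $K$-trivial manifolds of dimension $m-1$. By Corollary~\ref{compact} and Theorem~\ref{main}, the same holds in dimension $m$ outside a bounded family.
\item For $m=3$, every element of $t\HH_2$ is a limit point of $\HH_3$. This follows from Example~\ref{scrolls} and, for $g=2$, from double covers of $\p^1\times\p^2$. Which elements of $t\HH_{m-1}$ are limit points when $m\ge4$?
\item It would be interesting to list the families in Theorem~\ref{finite3} for small $g$, and to find their full betti tables.
\end{enumerate}

\end{document}
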